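\documentclass[leqno]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Dist}{\mathrm{Dist}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rs}{\mathrm{s}}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbF}{\mathbb F}

\newcommand{\sect}[2]{\bigskip\begin{center}$#1^\circ$ {\bf #2}\end{center}}
\newcommand{\para}[1]{\medskip\setcounter{equation}{0}\noindent(#1)\ }
\newcommand{\pf}{\noindent{\it Proof.\ }}
\newcommand{\qed}{\hfill$\square$}
\newenvironment{stmt}[1]
 {\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}

\begin{document}

\title{\bf Frobenius contraction and the Leibniz rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Donkin's theorem that the Frobenius contraction
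of modules for a reductive group is right adjoint to
$\St\otimes\St\otimes(?^{[1]})$. The proof consists of Frobenius
reciprocity and the Leibniz rule. It does not use the splitting of
Frobenius on the algebra of distributions, which it yields as a
consequence.

\medskip
Le th\'eor\`eme d'adjonction de Donkin pour la contraction par Frobenius
re\c coit ici une preuve courte, fond\'ee sur la r\'eciprocit\'e de
Frobenius et la r\`egle de Leibniz. Le scindage du Frobenius sur
l'alg\`ebre des distributions n'y intervient pas~: il en r\'esulte.
\end{abstract}

Fix an algebraically closed field $\Bbbk$ of characteristic $p>0$ and a
connected reductive $\Bbbk$-group $G$, with Frobenius kernel $G_1$ and
Steinberg module $\St$. In a $G$-module $M$, the vectors of weight
divisible by $p$ span a space that carries a new action of $G$. This is
the \emph{Frobenius contraction} $M^\phi$, which goes back to Littelmann
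\cite{Li}. Gros and Kaneda \cite{GK11}, \cite{GK17b} defined it in
general by means of a splitting $\phi$ of the Frobenius endomorphism of
the algebra of distributions $\Dist(G)$; see also McGerty
\cite[Prop.~3.4]{Mc}. The main theorem of \cite{GK17a}, due to Donkin,
states that
\[
M^\phi\simeq\{(\St\otimes\St\otimes M)^{G_1}\}^{[-1]},
\]
so that contraction is right adjoint to $\St\otimes\St\otimes(?^{[1]})$.

The proof in \cite[2.2--2.3]{GK17a} is the only one we know; Andersen's
study of the contraction \cite{A} quotes the theorem from there. That
proof has three ingredients. The first is the existence of $\phi$,
derived in \cite[\S1]{GK11} from Lusztig's quantum splitting
\cite[35.1.8]{Lu} by checking relations, with extra work for small
primes. The second is a leading-term argument in an ordered PBW basis.
The third is a calculation with the antipode and with binomial sums
modulo $p$.

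Our proof, (2.2)--(2.3), needs none of the three. We evaluate $G_1$-maps
$\St\otimes\St\to M$ at the tensor product $v$ of a highest and a lowest
weight vector. Frobenius reciprocity shows that this is a bijection onto
$M^\phi$. It is equivariant because the Leibniz expansion of
$x_\beta^{(pn)}(f(v))$ has only one surviving term. The same argument
shows that the action on $M^\phi$ exists. Sections $3^\circ$ and
$4^\circ$ contain only consequences: good filtrations, the failure of
semisimplicity, a closed formula for $\phi$, and the case of Frobenius
kernels.

The choice of $v$ is Donkin's. Our isomorphism is the inverse of his, and
Lemma (2.2), which we prove afresh, is equivalent to his lemma
\cite[2.2]{GK17a}. The second step in its proof appears in dual form in
\cite[3.2]{BNPS}. The vanishing of divided powers of order at least $p$,
and its link with the Steinberg module, are familiar from Mathieu's
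canonical Frobenius splittings \cite{Ma}, \cite[4.1]{BK}, where they
play a role like the one in (2.3).

\sect{1}{Contraction and twist}

We take $G$ and a maximal torus $T$ split over $\bbF_p$, and write $F$
for the Frobenius endomorphism and $H_r$ for the $r$-th Frobenius kernel
of a subgroup $H$. Let $\Lambda$ be the character group of $T$, $R^\rs$
a set of simple roots, and $\rho$ the half sum of the positive roots.
Let $B^+=TU^+$ be the Borel subgroup of the positive roots and $B$ its
opposite. For a root $\beta$, let $u_\beta$ be the root homomorphism,
defined over $\bbF_p$. Thus $u_\beta(t)$ acts on $G$-modules as
$\sum_nt^nx_\beta^{(n)}$, where the $x_\beta^{(n)}\in\Dist(G)$ are the
divided powers. Modules are rational and may have infinite dimension.

For $\St$ to exist we assume $(p-1)\rho\in\Lambda$. This holds for every
$p$ if $G$ is semisimple and simply connected, as in \cite{GK17a}, and
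for every $G$ if $p$ is odd.

\para{1.1}
Let $\mu_0\in\Dist(T_1)$ be the idempotent that projects each
$T_1$-module onto its invariants. The contraction $M^\phi$ of a
$G$-module $M$ is the space
$\mu_0M=M^{T_1}=\bigoplus_{\lambda\in\Lambda}M_{p\lambda}$
with a $G$-action $\bullet$ such that
\begin{equation}
(M^\phi)_\lambda=M_{p\lambda},\qquad
x_\beta^{(n)}\bullet m=x_\beta^{(pn)}m
\qquad(\lambda\in\Lambda,\ \beta\in\pm R^\rs,\ n\in\bbN).
\end{equation}
There is at most one such action, because $T$ and the $u_\beta(\Bbbk)$
with $\beta\in\pm R^\rs$ generate $G$. The action defined through the
splitting $\phi$ satisfies (1) by construction \cite[1.1, 1.2]{GK17a},
so this is the usual contraction. We shall not assume that it exists.

\para{1.2}
Write $W^{[r]}$ for the pullback of a $G$-module $W$ by $F^r$. As $F$
identifies $G/G_1$ with $G$, a $G$-module $V$ with trivial $G_1$-action
equals $W^{[1]}$ for a unique $G$-module $W=V^{[-1]}$ on the same space.
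Now $F$ is the $p$-th power on $T$, and $F(u_\beta(t))=u_\beta(t^p)$.
Hence:

\smallskip
(i) $x_\beta^{(i)}V=0$ unless $p\mid i$;

(ii) $W_\lambda=V_{p\lambda}$, and $x_\beta^{(n)}$ acts on $W$ as
$x_\beta^{(pn)}$ acts on $V$.

\sect{2}{Characterization by evaluation}

Choose nonzero vectors $v_+$ and $v_-$ of weights $(p-1)\rho$ and
$-(p-1)\rho$ in the self-dual simple module $\St=L((p-1)\rho)$. We use
its standard description over $G_1$ \cite[II.3.18]{J}:

\smallskip
(a) the natural map
$\Dist(G_1)\otimes_{\Dist(B_1^+)}\Bbbk v_+\to\St$ is bijective;

(b) $\St$ is free over $\Dist(U_1^+)$ with basis $v_-$.

\smallskip\noindent
Here (b) follows from (a) on conjugating by the longest element of the
Weyl group. Put
\[
S=\St\otimes\St,\qquad v=v_+\otimes v_-\in S .
\]
The vector $v$ has weight $0$.

\para{2.1}
{\bf Theorem (Donkin).}
{\it The contraction of any $G$-module $M$ exists, and
$\ev:f\mapsto f(v)$ is an isomorphism of $G$-modules, natural in $M$,
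\[
\Hom_{G_1}(S,M)^{[-1]}\xrightarrow{\ \sim\ }M^\phi .
\]
Since $S$ is self-dual, this gives
$M^\phi\simeq\{(\St\otimes\St\otimes M)^{G_1}\}^{[-1]}$.}

\para{2.2}
We begin with the underlying vector spaces.

\begin{stmt}{Lemma}
For every $G_1$-module $M$, the map $\ev:\Hom_{G_1}(S,M)\to M^{T_1}$ is
bijective.
\end{stmt}

\pf
The map is a composite of two restrictions,
\[
\Hom_{G_1}(\St\otimes\St,M)\to
\Hom_{B_1^+}(\Bbbk v_+\otimes\St,M)\to
\Hom_{T_1}(\Bbbk v,M)=M^{T_1}.
\]
With $N=\Hom_\Bbbk(\St,M)$, the first is
$\Hom_{G_1}(\St,N)\to\Hom_{B_1^+}(\Bbbk v_+,N)$, which is bijective by
(a). Since $U^+$ fixes $v_+$, (b) shows that $\Bbbk v_+\otimes\St$ is
free over $\Dist(U_1^+)$ with basis $v$. In other words, it is
$\Dist(B_1^+)\otimes_{\Dist(T_1)}\Bbbk v$. So the second restriction is
bijective too.
\qed

\para{2.3}
{\it Proof of the theorem.}
The $G$-module $V=\Hom_{G_1}(S,M)$ has trivial $G_1$-action, and the
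pairing $V\otimes S\to M$ is $G$-linear. As $v$ has weight $0$, the
bijection $\ev$ maps $V_{p\lambda}$ onto $M_{p\lambda}$.

For $\beta\in\pm R^\rs$ we have
\begin{equation}
x_\beta^{(j)}v=0\qquad\text{if } j\geq p .
\end{equation}
Indeed, for $\alpha\in R^\rs$ we have
$x_{-\alpha}^{(j)}v=(x_{-\alpha}^{(j)}v_+)\otimes v_-$. The reflection
$s_\alpha$ sends $(p-1)\rho-j\alpha$ to $(p-1)\rho+(j-p+1)\alpha$, which
exceeds the highest weight of $\St$, so $x_{-\alpha}^{(j)}v_+=0$. For
$x_\alpha^{(j)}$, exchange the roles of $v_+$ and $v_-$.

For $f\in V$ the Leibniz rule reads
\[
x_\beta^{(pn)}\bigl(f(v)\bigr)
=\sum_{i+j=pn}(x_\beta^{(i)}f)(x_\beta^{(j)}v).
\]
A nonzero term has $p\mid i$ by (1.2.i), hence $p\mid j$, and it has
$j<p$ by (1). Only $j=0$ remains:
\[
x_\beta^{(pn)}\,\ev(f)=\ev(x_\beta^{(pn)}f).
\]
By (1.2.ii), the action of $G$ on $V^{[-1]}$, carried to $M^{T_1}$ by
$\ev$, therefore satisfies both conditions of (1.1). This proves the
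theorem.
\qed

\para{2.4}
The adjunction is now formal. Put $\St_r=L((p^r-1)\rho)$ for $r\geq1$.

\begin{stmt}{Corollary}
The $r$-fold contraction $?^{\phi^r}$ has
$\St_r\otimes\St_r\otimes(?^{[r]})$ as a left adjoint. In particular it
sends injective $G$-modules to injective $G$-modules.
\end{stmt}

\pf
For $G$-modules $W$ and $M$, a $G$-map $W^{[1]}\to\Hom_\Bbbk(S,M)$ takes
its values in the $G_1$-invariants. Hence, naturally in $W$ and $M$,
\[
\Hom_G(S\otimes W^{[1]},M)
\simeq\Hom_G(W^{[1]},\Hom_{G_1}(S,M))
\simeq\Hom_G(W,M^\phi).
\]
This is the case $r=1$. Iterate it, using Steinberg's decomposition
$\St_r\simeq\St\otimes\St^{[1]}\otimes\dots\otimes\St^{[r-1]}$
\cite[II.3.17]{J}. Finally, a functor with an exact left adjoint
preserves injectives.
\qed

\sect{3}{Good filtrations and semisimplicity}

\para{3.1}
For completeness we include the application to good filtrations; this
deduction is the one in \cite[3.1]{GK17a}. For dominant $\lambda$ let
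$\Delta(\lambda)$ be the Weyl module. A filtration is \emph{good} if its
subquotients are dual Weyl modules. We need three classical results, in
which $M$ has finite dimension.

\smallskip
(i) $M$ has a good filtration if and only if
$\Ext^1_G(\Delta(\lambda),M)=0$ for all dominant $\lambda$
\cite[II.4.16]{J}.

(ii) $\St\otimes\Delta(\lambda)^{[1]}\simeq\Delta((p-1)\rho+p\lambda)$,
by the theorem of Andersen and Haboush \cite[II.3.19]{J}.

(iii) If $M$ has a good filtration, so has $\St\otimes M$, by the tensor
product theorem \cite{Ma}, \cite[II.4.21]{J}.

\begin{stmt}{Theorem}
Contraction preserves the class of finite-dimensional $G$-modules with a
good filtration.
\end{stmt}

\pf
Contraction is exact and preserves injectives, so the adjunction (2.4)
passes to $\Ext$ groups. If $M$ has a good filtration, then
\begin{align*}
\Ext_G^1(\Delta(\lambda),M^\phi)
&\simeq\Ext_G^1(S\otimes\Delta(\lambda)^{[1]},M)\\
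&\simeq\Ext_G^1(\Delta((p-1)\rho+p\lambda),\St\otimes M)=0
\end{align*}
by (ii), (iii) and (i). Now apply (i) to $M^\phi$.
\qed

\para{3.2}
Examples in type $\mathrm G_2$ show that contraction does not preserve
semisimplicity \cite[3.4]{GK17a}. Here is a smaller one. Take $G=\SL_3$
and $p=3$, and let $E=L(\varpi_1)$ be the natural module.

The dominant weights of $\St=L(2\rho)$ that lie in $3\Lambda$ are among
$0$, $3\varpi_1$, $3\varpi_2$, and $3\varpi_2=2\rho-\alpha_1$ does
occur. So $E^*=L(\varpi_2)$ is a composition factor of $\St^\phi$. The
module $\St\otimes E^{[1]}$ is simple \cite[II.3.17]{J}. By (2.1) it
contracts to $\St^\phi\otimes E$, which has $\End_\Bbbk(E)$ as a
subquotient. The latter is not semisimple: its invariants are the
scalars, which have trace zero, so the trace map
$\End_\Bbbk(E)\to\Bbbk$ does not split.

\sect{4}{The splitting of Frobenius and $G_r$-modules}

Let $r\geq2$ and let $H$ be one of $G$, $G_r$, $G_rT$, $G_rB$. Then $F$
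identifies $H/G_1$ with $H'=G$, $G_{r-1}$, $G_{r-1}T$, $G_{r-1}B$
respectively. The map $\Dist(F):\Dist(H)\to\Dist(H')$ is onto, as one
sees on the standard bases.

\para{4.1}
By (2.2) for the left regular module, there is a unique $G_1$-map
$\iota:S\to\Dist(G_1)$ with $\iota(v)=\mu_0$. Uniqueness gives
$\iota(s)=\iota(s)\mu_0$ for all $s\in S$. Let $\sigma$ be the antipode.
For $x\in\Dist(G)$ with coproduct $\sum_kx'_k\otimes x''_k$, set
\[
\psi(x)=\sum_kx'_k\,\iota\bigl(\sigma(x''_k)v\bigr)\ \in\ \Dist(G)\mu_0 .
\]
As $\Dist(H)$ is a Hopf subalgebra containing $\Dist(G_1)$, it is stable
under $\psi$.

Let $M$ be an $H$-module and $f\in\Hom_{G_1}(S,M)$. By (2.2) we have
$f(s)=\iota(s)f(v)$, since both sides are $G_1$-linear in $s$ and agree
at $v$. Therefore
\begin{equation}
(xf)(v)=\sum_kx'_k\,f\bigl(\sigma(x''_k)v\bigr)=\psi(x)f(v)
\qquad(x\in\Dist(H)).
\end{equation}

\begin{stmt}{Proposition}
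There is an algebra homomorphism
$\phi:\Dist(G)\to\mu_0\Dist(G)\mu_0$ with $\psi=\phi\circ\Dist(F)$. It
satisfies $y\bullet m=\phi(y)m$ in every contraction $M^\phi$. Moreover
$\phi(x_\beta^{(n)})=x_\beta^{(pn)}\mu_0$ for $\beta\in\pm R^\rs$, and
$\Dist(F)\circ\phi=\id$.
\end{stmt}

\pf
For any $G$-module $M$, (1) and (2.1) give
$\psi(x)m=\Dist(F)(x)\bullet m$ for $m\in\mu_0M$. Take $M=\Bbbk[G]$, on
which $\Dist(G)$ acts faithfully. An element of $\Dist(G)\mu_0$ kills
$(1-\mu_0)M$, so it is determined by its effect on $\mu_0M$.

Thus $\psi(x)$ depends only on $\Dist(F)(x)$, which defines $\phi$.
Since $\bullet$ is an action, $\phi$ is multiplicative with
$\phi(1)=\mu_0$, and so has values in $\mu_0\Dist(G)\mu_0$. The value of
$\phi(x_\beta^{(n)})$ is read from (1.1). Finally $(M^{[1]})^\phi=M$ by
(1.2.ii), so $\Dist(F)(\phi(y))$ and $y$ act alike on $M$ and are equal.
\qed

\medskip
By the same faithfulness, $\phi$ is the splitting of \cite{GK11},
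\cite{GK17b}.

\para{4.2}
Since $\psi$ preserves $\Dist(H)$, we have
$\phi(\Dist(H'))\subset\Dist(H)$. For an $H$-module $M$ we may therefore
let $\Dist(H')$ act on $\mu_0M$ through $\phi$, and we again call the
result $M^\phi$. We recover the isomorphisms and adjunctions of
\cite[4.1--4.3]{GK17a}.

\begin{stmt}{Theorem}
For every $H$-module $M$, the map
$\ev:\Hom_{G_1}(S,M)^{[-1]}\to M^\phi$ is an isomorphism of
$H'$-modules. Contraction from $H$-modules to $H'$-modules has
$\St\otimes\St\otimes(?^{[1]})$ as a left adjoint.
\end{stmt}

\pf
The map is bijective by (2.2) and $\Dist(H')$-linear by (4.1)(1). So the
action of $\Dist(H')$ on $M^\phi$ comes from an action of $H'$ for which
$\ev$ is equivariant. That action is unique because $H'$ is irreducible
\cite[I.7.16--17]{J}. The adjunction, and its iterates, follow as in
(2.4).
\qed

\begin{thebibliography}{GK17b}

\bibitem[A]{A} H. H. Andersen,
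{\it The Steinberg linkage class for a reductive algebraic group},
arXiv:1706.00590.

\bibitem[BNPS]{BNPS} C. P. Bendel, D. K. Nakano, C. Pillen and P. Sobaje,
{\it On tensoring with the Steinberg representation}, arXiv:1804.00613.

\bibitem[BK]{BK} M. Brion and S. Kumar,
{\it Frobenius Splitting Methods in Geometry and Representation Theory},
Progr. Math. 231, Birkh\"auser, 2005.

\bibitem[GK11]{GK11} M. Gros and M. Kaneda,
{\it Contraction par Frobenius de $G$-modules},
Ann. Inst. Fourier {\bf 61} (2011), 2507--2542.

\bibitem[GK17a]{GK17a} M. Gros and M. Kaneda,
{\it Contraction par Frobenius et modules de Steinberg},
arXiv:1707.00960.

\bibitem[GK17b]{GK17b} M. Gros and M. Kaneda,
{\it Un scindage du morphisme de Frobenius sur l'alg\`ebre des
distributions d'un groupe r\'eductif}, arXiv:1712.06835.

\bibitem[J]{J} J. C. Jantzen,
{\it Representations of Algebraic Groups}, 2nd ed.,
Math. Surveys Monogr. 107, Amer. Math. Soc., 2003.

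\bibitem[Li]{Li} P. Littelmann,
{\it Contracting modules and standard monomial theory for symmetrizable
Kac--Moody algebras}, J. Amer. Math. Soc. {\bf 11} (1998), 551--567.

\bibitem[Lu]{Lu} G. Lusztig,
{\it Introduction to Quantum Groups}, Progr. Math. 110, Birkh\"auser, 1993.

\bibitem[Ma]{Ma} O. Mathieu,
{\it Filtrations of $G$-modules},
Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 23} (1990), 625--644.

\bibitem[Mc]{Mc} K. McGerty,
{\it Generalized $q$-Schur algebras and quantum Frobenius},
Adv. Math. {\bf 214} (2007), 116--131.

\end{thebibliography}

\end{document}
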